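\documentclass[12pt]{amsart}
\usepackage{palatino,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\newtheorem{Remark}[equation]{Remark}
\newenvironment{reptheorem}[1]
{\trivlist\item[\hskip\labelsep\bfseries Theorem~\ref{#1}.]\itshape}{\endtrivlist}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\mb}{\bar\mu}
\newcommand{\Qh}{\widehat Q}
\newcommand{\bj}{\mathbf j}
\newcommand{\lc}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}

\title[Quantization beyond the K\"ahler case]{Geometric quantization in the dual of Weinstein's symplectic ``category'' beyond the K\"ahler case}
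\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weitsman has attached to a prequantum system a cohomology group $D^m$, dual to integral Lagrangian submanifolds. He showed that on a compact K\"ahler manifold the harmonic elements of $D^m(M,\cL^k)$ are, for large $k$, the holomorphic sections of $\cL^k\otimes K_M$. We extend this quantization to all compact prequantum systems. For any compatible almost complex structure $J$, the energy $\|\nabla^*\alpha\|^2$ on $D^m(M,\cL^k)$ has a cluster of bounded eigenvalues, followed by a gap of order $k$. The cluster has the Riemann--Roch dimension and gives Weitsman's space in the K\"ahler case. Its eigenvalues are distributed like the values of $|N|^2/12$, where $N$ is the Nijenhuis tensor. It follows that the harmonic forms have the Riemann--Roch dimension for large $k$ if and only if $J$ is integrable, which answers a question of Weitsman. In dimensions at least four they vanish for large $k$, for an open dense set of $J$. On a nonintegrable four-manifold they span a space of dimension at most two for large $k$.
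\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{W} J.~Weitsman replaced Weinstein's canonical relations, which cannot always be composed, by twisted differential forms, which can. The objects of his category are prequantum systems $(M^{2m},\omega,\cL,\nabla)$. Here $M$ is a compact connected symplectic manifold, and $\cL$ is a hermitian line bundle whose unitary connection satisfies $\nabla^2=-i\omega\wedge$. We write $\nabla$ also for the induced operator on $\Omega^*(M,\cL^k)$. In the cohomology category, the morphisms from a point to the system $(M,k\omega,\cL^k,\nabla)$ form the space
\[
D_k=D^m(M,\cL^k)=\{\alpha\in\Omega^m(M,\cL^k):\nabla\alpha=0\}.
\]
This space is dual to integral Lagrangian submanifolds. Composition gives it a pairing $\int_Mc(\alpha,\beta)$ of Blattner--Kostant--Sternberg type, where $c$ combines the wedge product with the hermitian structure and is antilinear in $\alpha$.

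To quantize $M$ one must select a finite dimensional subspace of $D_k$. Let $J$ be an almost complex structure compatible with $\omega$, with canonical bundle $K_M=\Lambda^{m,0}$, and take adjoints in the metric $\omega(\cdot,J\cdot)$. Weitsman's choice is the space of harmonic forms
\[
Q_k=\ker\nabla\cap\ker\nabla^*\subset D_k .
\]
His quantization theorem \cite[Theorem 7]{W} states that if $J$ is integrable and $k$ is large, then $Q_k\simeq H^0(M,\cL^k\otimes K_M)$. The dimension of $Q_k$ is then the index
\[
d_k=\int_M\operatorname{ch}(\cL^k\otimes K_M)\operatorname{Td}(M)
\]
of the Dirac operator on $\cL^k\otimes K_M$. He asks whether $\dim Q_k=d_k$ for large $k$ when $J$ is arbitrary \cite[Question 5.8]{W}.

In this paper we extend the quantization theorem to every $J$, and use the extension to answer that question.

\subsection{Quantization of a general prequantum system}

The space $Q_k$ is the null space of the quadratic form $\|\nabla^*\alpha\|^2$ on $D_k$. We look at the whole spectrum
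\[
0\le\lambda_1\le\lambda_2\le\cdots
\]
of this form with respect to the $L^2$ norm on $D_k$ (see Proposition \ref{spectral}). The lower part of the spectrum is governed by the Nijenhuis tensor $N$ of $J$.\footnote{Our conventions are $N(X,Y)=[JX,JY]-J[JX,Y]-J[X,JY]-[X,Y]$ and $|N|^2=\sum_{i,j=1}^{2m}|N(e_i,e_j)|^2$ for an orthonormal frame $(e_i)$.}

Let $\cH_k\subset\Omega^{m,0}(M,\cL^k)$ be the Guillemin--Uribe space, spanned by the first $d_k$ eigensections of the Bochner Laplacian on $\cL^k\otimes K_M$. It is a standard substitute for $H^0(M,\cL^k\otimes K_M)$. Put $\kappa=(-1)^{m(m+1)/2}i^m$.

\begin{reptheorem}{main}
For every compatible $J$ there is a constant $C$ such that the following hold for all sufficiently large $k$.
\begin{enumerate}
\item[(i)] $\lambda_{d_k}\le C$ and $\lambda_{d_k+1}\ge 2k-C\sqrt k$. Thus the first $d_k$ eigenforms span a well defined space $\Qh_k$, with $Q_k\subset\Qh_k\subset D_k$. If $J$ is integrable, then $\Qh_k=Q_k=H^0(M,\cL^k\otimes K_M)$.
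\item[(ii)] Orthogonal projection is an isomorphism $\Qh_k\simeq\cH_k$, and the pairing $\kappa\int_Mc(\alpha,\beta)$ is positive definite on $\Qh_k$.
\item[(iii)] $\lambda_1\ge\frac1{12}\min_M|N|^2-Ck^{-1/2}$.
\end{enumerate}
Moreover, for every continuous function $f$ on $\R$,
\[
\lim_{k\to\infty}\frac1{d_k}\sum_{j=1}^{d_k}f(\lambda_j)=\frac1{\vol M}\int_Mf\Bigl(\frac{|N|^2}{12}\Bigr)\frac{\omega^m}{m!}.
\]
\end{reptheorem}

By (ii), $\Qh_k$ is the image of an idempotent of Weitsman's category. Up to isomorphism this idempotent does not depend on $J$ (Corollary \ref{idem}).

The idea of replacing a kernel by a cluster of bounded eigenvalues is due to Guillemin and Uribe \cite{GU}, and was developed by Borthwick--Uribe \cite{BU1} and Ma--Marinescu \cite{MM1,MM2}. We use their results on the Bochner Laplacian as input. The spectral density of that operator was studied in \cite{BU2,MM2}, and Borthwick and Uribe observed that on $\cL^k$ it vanishes only in the K\"ahler case. Theorem \ref{main} differs from these results in the differential constraint $\nabla\alpha=0$. A form of type $(m,0)$ can satisfy this constraint only if it vanishes wherever $N\ne0$, so $\cH_k$ does not itself supply morphisms of the category.

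\subsection{Harmonic forms and integrability}

Counting the zero eigenvalues gives a converse to Weitsman's theorem. In particular, his question has a negative answer for every nonintegrable $J$.

\begin{reptheorem}{converse}
For every compatible $J$,
\[
\limsup_{k\to\infty}\frac{\dim Q_k}{d_k}\le\frac{\vol\{N=0\}}{\vol M}.
\]
Hence $\dim Q_k=d_k$ for infinitely many $k$ if and only if $J$ is integrable. If $N$ has no zeros, then $Q_k=0$ for all large $k$.
\end{reptheorem}

In dimension four, where $d_k$ grows like $k^2$, a single point at which $N\neq0$ makes $\dim Q_k$ bounded.

\begin{reptheorem}{four}
If $\dim M=4$ and $J$ is not integrable, then $\dim Q_k\le2$ for all large $k$.
\end{reptheorem}

This is a twisted analog of the conjecture of Dr\u aghici, Li and Zhang \cite{DLZ} that a compact almost complex four-manifold with three independent closed anti-invariant $2$-forms is integrable; see also \cite{LU} on the almost K\"ahler case. Our proof is local and depends on the curvature of $\cL^k$. It says nothing about the untwisted problem, where the local statement is false by examples of Hind and Tomassini \cite{HT}.

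\begin{reptheorem}{generic}
Suppose $\dim M\ge4$. For every $J$ in a $C^\infty$-open and dense set of compatible almost complex structures, $Q_k=0$ for all large $k$.
\end{reptheorem}

Nonintegrability alone does not force vanishing. We construct a nonintegrable $J$ on $\C P^2$ with $Q_k\ne0$ for all $k\ge3$ (Proposition \ref{example}).

Section \ref{ops} collects identities and estimates for the twisted de Rham operator. Section \ref{coh} describes a projection onto $D_k$ and sets up the eigenvalue problem. Theorem \ref{main} is proved in Section \ref{gq}. Section \ref{harm} contains the proofs of the other three theorems, the example, and two questions that remain open.

\section{The twisted de Rham operator on an almost K\"ahler manifold}\label{ops}

Throughout, $C$ denotes constants independent of $k$ and of the forms being estimated. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm. Let $L=\omega\wedge$ and $\Lambda=L^*$. Then $\nabla^2=-ikL$, and $[\Lambda,L]=m-j$ on forms of degree $j$.

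\subsection{Identities}

As in the untwisted case \cite{CW}, we decompose
\[
\nabla=\mu+\partial+\db+\mb
\]
into parts of bidegrees $(2,-1)$, $(1,0)$, $(0,1)$, $(-1,2)$. The operators $\mu$ and $\mb$ are bundle maps independent of $k$. We write $\Delta,\Delta_\partial,\Delta_{\db}$ for the Laplacians of $\nabla,\partial,\db$.

Give $\Lambda^{1,0}$ its Chern connection, the unitary connection whose $(0,1)$ part is $\db$. Together with the connection on $\cL$, it induces a connection $\nabla^c$ on all tensors with values in $\cL^k$, which preserves types. Put
\[
B=(\nabla^c)^*\nabla^c-km .
\]
The symbol $R_r$ will stand for any operator $\sum_{j\le r}A_j(\nabla^c)^j$ in which the $A_j$ are smooth bundle maps independent of $k$. Adjoints of operators of the form $R_1$ are again of that form.

Let $X_j$ be a local unitary frame of $T^{1,0}M$, with dual frame $\theta^j$, so that $\omega=i\sum\theta^j\wedge\bar\theta^j$. Subscripts $j$ and $\bar j$ refer to $X_j$ and $\bar X_j$, and $\iota$ is interior product. Then
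\begin{equation}\label{local}
\begin{aligned}
\partial&=\sum\theta^j\wedge\nabla^c_j+R_0,&\qquad \partial^*&=-\sum\iota_j\nabla^c_{\bar j}+R_0,\\
\db&=\sum\bar\theta^j\wedge\nabla^c_{\bar j}+R_0,& \db^*&=-\sum\iota_{\bar j}\nabla^c_j+R_0 .
\end{aligned}
\end{equation}

\begin{lemma}\label{ids}
The following identities hold.
\begin{enumerate}
\item On $(p,q)$-forms, $\Delta_{\db}=\frac12B+kq+R_1$ and $\Delta_\partial=\frac12B+k(m-p)+R_1$.
\item On $(m-q,q)$-forms, $\Delta=B+2kq+R_1$.
\item $\db^2=-\partial\mb-\mb\partial$. In particular $\db^2$ and $(\db^*)^2$ are of the form $R_1$.
\item $[\Lambda,\partial]=i\db^*+R_0$.
\item On $(m,0)$-forms, $\db=(\nabla^c)^{0,1}$ and $\db^*\db=\frac12B+R_0$.
\item For an $(m,0)$-form $a$, $|\mb a|^2=\frac1{64}|N|^2|a|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $R_1$ we have $[\nabla^c_i,\nabla^c_{\bar j}]=k\delta_{ij}$ and $[\nabla^c_i,\nabla^c_j]=0$, and therefore
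\[
\tfrac12B=-\sum\nabla^c_j\nabla^c_{\bar j}=-\sum\nabla^c_{\bar j}\nabla^c_j-km .
\]
By \eqref{local}, still modulo $R_1$,
\[
\Delta_{\db}=-\sum\nabla^c_j\nabla^c_{\bar j}+k\sum\bar\theta^j\wedge\iota_{\bar j},\qquad
\Delta_\partial=-\sum\nabla^c_{\bar j}\nabla^c_j-k\sum\theta^j\wedge\iota_j ,
\]
and $\partial\db^*+\db^*\partial=0$. This gives (1), and also $\Delta=\Delta_\partial+\Delta_{\db}+R_1$, which gives (2).

Item (3) is the part of bidegree $(0,2)$ of $\nabla^2=-ikL$. Item (4) follows from \eqref{local} and $[\Lambda,\theta^j\wedge]=-i\iota_{\bar j}$.

The first part of (5) comes from the definition of the Chern connection. Since $d\omega=0$, Stokes' theorem for the form $\langle a,\nabla^ca\rangle\wedge\omega^{m-1}$ gives
\[
\|(\nabla^c)^{1,0}a\|^2-\|(\nabla^c)^{0,1}a\|^2=\int_M\sum_jF(X_j,\bar X_j)\,|a|^2,
\]
where $F$ is the curvature of $\cL^k\otimes K_M$. The sum equals $km$ plus a function independent of $k$. This proves the second part.

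Finally, $N(X_i,\bar X_j)=0$ and $N(\bar X_i,\bar X_j)=-4[\bar X_i,\bar X_j]^{1,0}$. Hence
\[
|N|^2=64\sum_{i<j}\bigl|[\bar X_i,\bar X_j]^{1,0}\bigr|^2=64\sum_l|\mb\theta^l|^2=64\,|\mb(\theta^1\wedge\dots\wedge\theta^m)|^2,
\]
which is (6).
\end{proof}

\subsection{Estimates}

We quote the following from \cite[Corollary 1.2]{MM1} and \cite[Theorem 0.1]{MM2}, with auxiliary bundle $\Lambda^{p,q}$. The spectral gap goes back to \cite{GU}.

\begin{proposition}\label{gu}
There is a constant $C$ such that, on each $\Omega^{p,q}(M,\cL^k)$, the spectrum of $B$ lies in $[-C,C]\cup[2k-C,\infty)$. For large $k$, the spectral subspace $\cH_k\subset\Omega^{m,0}(M,\cL^k)$ belonging to $[-C,C]$ has dimension $d_k$. For an orthonormal basis $(a_j)$ of $\cH_k$, we have $\sum_j|a_j|^2=(k/2\pi)^m+O(k^{m-1})$ uniformly on $M$.
\end{proposition}

Write $E(u)=\|\nabla u\|^2+\|\nabla^*u\|^2=(\Delta u,u)$.

\begin{lemma}\label{gap}
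Let $k$ be large.
\begin{enumerate}
\item If $u\in\Omega^m(M,\cL^k)$ is orthogonal to $\cH_k$, then $E(u)\ge(2k-C\sqrt k)\|u\|^2$.
\item If $u\in\Omega^{m,1}(M,\cL^k)$, then $\|\db u\|^2+\|\db^*u\|^2\ge\frac k2\|u\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B'$ be the operator equal to $B+2kq$ on $(p,q)$-forms. In both cases $(B'u,u)\ge(2k-C)\|u\|^2$ by Proposition \ref{gu}. By Lemma \ref{ids}, the operator $\Delta$ in the first case, and $2\Delta_{\db}$ in the second, has the form $B'+R_1$. The result follows from
\[
|(R_1u,u)|\le k^{-1/2}\|\nabla^cu\|^2+C\sqrt k\,\|u\|^2\le k^{-1/2}(B'u,u)+(C+m)\sqrt k\,\|u\|^2.\qedhere
\]
\end{proof}

We will also use the norms $\|u\|_r=\sum_{j\le r}k^{-j/2}\|(\nabla^c)^ju\|$. They satisfy
\begin{align}
\|u\|_{r+2}&\le C_r\bigl(k^{-1}\|Bu\|_r+\|u\|\bigr),\label{ell2}\\
\|u\|_{r+1}&\le C_r\bigl(k^{-1/2}\|(\db+\db^*)u\|_r+\|u\|\bigr),\label{ell1}
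\end{align}
with $C_r$ independent of $k$. To see this, cover $M$ by balls of radius $k^{-1/2}$ whose doubles have bounded overlap. Trivialize the bundles by radial parallel transport, and dilate each ball by $\sqrt k$. The connection forms are then bounded in $C^\infty$, uniformly in $k$. The operators $k^{-1}B$ and $k^{-1/2}(\db+\db^*)$ become uniformly elliptic, with coefficients bounded in $C^\infty$. Summing the squares of the interior elliptic estimates gives \eqref{ell2} and \eqref{ell1}.

\section{The cohomology $D^m$ and its spectrum}\label{coh}

Following \cite{W}, let $\Gamma^j=\ker L\subset\Omega^j(M,\cL^k)$. Then $(\Gamma^*,\nabla)$ is a complex. The space $\Gamma^m$ consists of the primitive $m$-forms, and contains both $D_k$ and $\Omega^{m,0}(M,\cL^k)$.

For any $m$-form $\alpha$, write $\alpha=\alpha_++\alpha_-$, where $\alpha_+$ and $\alpha_-$ collect the components of type $(m-q,q)$ with $q$ even and $q$ odd respectively. This splitting preserves $\Gamma^m$.

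\begin{lemma}\label{star}
For $\alpha\in\Gamma^m$,
\[
E(\alpha)=2\|\nabla\alpha_+\|^2+2\|\nabla\alpha_-\|^2,\qquad
\kappa\int_Mc(\alpha,\alpha)=\|\alpha_+\|^2-\|\alpha_-\|^2 .
\]
For $\alpha\in D_k$, we have $E(\alpha)=\|\nabla^*\alpha\|^2=4\|\nabla\alpha_+\|^2$.
\end{lemma}

\begin{proof}
Weil's formula for the Hodge star of a primitive form \cite[Proposition 1.2.31]{H} reads $*\alpha=\kappa(\alpha_+-\alpha_-)$. This gives the formula for the pairing. Since $\nabla^*=-*\nabla*$, it also gives $\|\nabla^*\alpha\|=\|\nabla\alpha_+-\nabla\alpha_-\|$. The formulas for $E$ follow, using $\nabla\alpha_-=-\nabla\alpha_+$ when $\alpha\in D_k$.
\end{proof}

Closed forms can be produced by a differential operator.

\begin{lemma}\label{proj}
The operator $\Pi=1-\frac ik\nabla\Lambda\nabla$ is a projection of $\Gamma^m$ onto $D_k$.
\end{lemma}

\begin{proof}
Let $\alpha\in\Gamma^m$. Then $\nabla\alpha\in\Gamma^{m+1}$, so $L\Lambda\nabla\alpha=-[\Lambda,L]\nabla\alpha=\nabla\alpha$. Hence
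\[
\nabla\Pi\alpha=\nabla\alpha-\tfrac ik(-ik)L\Lambda\nabla\alpha=0 .
\]
Clearly $\Pi$ is the identity on $D_k$.
\end{proof}

\begin{Remark}
Up to normalization, $\Pi$ is Rumin's middle degree operator \cite{R} on the circle bundle of $\cL$, restricted to one Fourier mode. It also appears in the twisted versions \cite{ES,TZ} of the Tseng--Yau complex \cite{TY}.
\end{Remark}

We now check that the eigenvalue problem of the Introduction has smooth solutions.

\begin{proposition}\label{spectral}
The $L^2$ closure of $D_k$ has an orthonormal basis $\alpha_1,\alpha_2,\ldots\in D_k$ such that $E(\alpha)=\sum_j\lambda_j|(\alpha_j,\alpha)|^2$ for all $\alpha\in D_k$, where $0\le\lambda_1\le\lambda_2\le\cdots$ has no finite accumulation point.
\end{proposition}

In particular the $\lambda_j$ are given by the min-max principle over subspaces of $D_k$.

\begin{proof}
We first verify that the symbol sequence of $(\Gamma^*,\nabla)$ is exact at $\Gamma^{m+1}$ (compare \cite{TY}). Given a real covector $\xi\ne0$, write $\omega=\xi\wedge\eta+\omega'$, with $\omega'$ the symplectic form of a complementary space of dimension $2m-2$. Let $y$ have degree $m+1$, with $\xi\wedge y=\omega\wedge y=0$. Then $y=\xi\wedge(y_0+\eta\wedge y_1)$, where $y_0,y_1$ are forms on the complement that are annihilated by $\omega'\wedge$. On the complement, $\omega'\wedge$ maps degree $m-2$ isomorphically onto degree $m$, so $y_0=-\omega'\wedge z$ for some $z$. The form $x=y_0+\eta\wedge y_1+\xi\wedge\eta\wedge z$ satisfies $\omega\wedge x=0$ and $\xi\wedge x=y$, as required.

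Let $\nabla^\dagger$ be the formal adjoint of $\nabla$ within $\Gamma^*$. By exactness, $\nabla\nabla^\dagger+\nabla^\dagger\nabla$ is elliptic on $\Gamma^{m+1}$. Let $G$ be its Green operator. For $\alpha\in\Gamma^m$, the Hodge decomposition of the exact form $\nabla\alpha$ is $\nabla\alpha=\nabla\nabla^\dagger G\nabla\alpha$. So the orthogonal projection of $\Gamma^m$ onto $D_k$ is $S=1-\nabla^\dagger G\nabla$, a pseudodifferential operator of order zero.

Let $A$ be the compression of $\Delta$ to $\Gamma^m$. The operator $SAS+(1-S)A(1-S)$ is nonnegative and self-adjoint, commutes with $S$, and has principal symbol $|\xi|^2$. It therefore has discrete spectrum, and an orthonormal basis of smooth eigenforms each lying in the image or the kernel of $S$. Take those in the image.
\end{proof}

\section{Application to geometric quantization}\label{gq}

\begin{theorem}\label{main}
For every compatible $J$ there is a constant $C$ such that the following hold for all sufficiently large $k$.
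\begin{enumerate}
\item[(i)] $\lambda_{d_k}\le C$ and $\lambda_{d_k+1}\ge 2k-C\sqrt k$. Thus the first $d_k$ eigenforms span a well defined space $\Qh_k$, with $Q_k\subset\Qh_k\subset D_k$. If $J$ is integrable, then $\Qh_k=Q_k=H^0(M,\cL^k\otimes K_M)$.
\item[(ii)] Orthogonal projection is an isomorphism $\Qh_k\simeq\cH_k$, and the pairing $\kappa\int_Mc(\alpha,\beta)$ is positive definite on $\Qh_k$.
\item[(iii)] $\lambda_1\ge\frac1{12}\min_M|N|^2-Ck^{-1/2}$.
\end{enumerate}
Moreover, for every continuous function $f$ on $\R$,
\begin{equation}\label{szego}
\lim_{k\to\infty}\frac1{d_k}\sum_{j=1}^{d_k}f(\lambda_j)=\frac1{\vol M}\int_Mf\Bigl(\frac{|N|^2}{12}\Bigr)\frac{\omega^m}{m!}.
\end{equation}
\end{theorem}

We will use $\Pi\cH_k$ as a space of test forms. The correction $\Pi a-a$ is small in $L^2$, but its derivative is not. By Lemma \ref{star}, however, the energy of a closed form depends only on its even part, and the even part of the correction is smaller by a further factor $k^{-1/2}$.

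Put $\rho=|N|^2/12$. If $u$ depends linearly on $a\in\cH_k$, we write $u=\cO(k^s)$ to mean that $\|u\|_r\le C_rk^s\|a\|$ for every $r$. An operator of the form $R_j$ takes $\cO(k^s)$ to $\cO(k^{s+j/2})$.

\begin{lemma}\label{key}
For $a\in\cH_k$ and $k$ large:
\begin{enumerate}
\item $a$, $Ba$ and $\nabla a$ are $\cO(1)$.
\item $(\nabla^*\nabla a)_+$ and $(\nabla\Lambda\nabla a)_+$ are $\cO(1)$.
\item $\bigl|\,4\|\nabla a\|^2-(\rho a,a)\bigr|\le Ck^{-1/2}\|a\|^2$.
\end{enumerate}
\end{lemma}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem \ref{main}]
Let $P$ be the orthogonal projection onto $\cH_k$. For a function $h$, let $T_h=Ph$, acting on $\cH_k$. Let $t_1\le\dots\le t_{d_k}$ be the eigenvalues of $T_\rho$. They lie between $\min\rho$ and $\max\rho$. We will show that
\begin{equation}\label{compare}
|\lambda_j-t_j|\le Ck^{-1/2}\qquad(1\le j\le d_k).
\end{equation}

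Let $a\in\cH_k$. By Lemma \ref{key}(1) and (2),
\[
\Pi a=a+\cO(k^{-1/2}),\qquad(\Pi a)_+=a+\cO(k^{-1}),
\]
so that $\nabla(\Pi a)_+=\nabla a+\cO(k^{-1/2})$. Since $\Pi a\in D_k$, Lemmas \ref{star} and \ref{key}(3) give
\[
E(\Pi a)=4\|\nabla(\Pi a)_+\|^2\le(T_\rho a,a)+Ck^{-1/2}\|a\|^2.
\]
Apply min-max to the image under $\Pi$ of the span of the first $j$ eigenvectors of $T_\rho$. We get $\lambda_j\le t_j+Ck^{-1/2}$, and in particular $\lambda_{d_k}\le C$.

Every subspace of $D_k$ of dimension $d_k+1$ contains a nonzero form orthogonal to $\cH_k$. So $\lambda_{d_k+1}\ge2k-C\sqrt k$ by Lemma \ref{gap}. Suppose $J$ is integrable. Then $\db$ makes $\cL$ a positive holomorphic line bundle. Holomorphic $(m,0)$-forms are closed, and so lie in $Q_k$ by Lemma \ref{star}. They span a space of dimension $d_k$, by Kodaira vanishing and Riemann--Roch. This proves (i).

Now let $\alpha\in\Qh_k$, and write $\alpha=a+u$ with $a=P\alpha$. We have $E(\alpha)\le C\|\alpha\|^2$ by (i), and $E(a)=2\|\nabla a\|^2\le C\|a\|^2$. So Lemma \ref{gap} gives
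\begin{equation}\label{small}
k\|u\|^2\le E(u)\le2E(\alpha)+2E(a)\le C\|\alpha\|^2 .
\end{equation}
Thus $P$ is injective on $\Qh_k$, and hence an isomorphism onto $\cH_k$. Since $\alpha_-=u_-$, Lemma \ref{star} and \eqref{small} show that the pairing is positive definite. This proves (ii).

For the same $\alpha$, Lemma \ref{key}(2), (3) and \eqref{small} give
\begin{align*}
E(\alpha)=4\|\nabla a+\nabla u_+\|^2&\ge4\|\nabla a\|^2-8\bigl|((\nabla^*\nabla a)_+,u_+)\bigr|\\
&\ge(T_\rho a,a)-Ck^{-1/2}\|\alpha\|^2.
\end{align*}
Apply min-max for $T_\rho$ to the span of $P\alpha_1,\dots,P\alpha_j$. We get $t_j\le\lambda_j+Ck^{-1/2}$. This proves \eqref{compare}, and with it (iii).

The limit \eqref{szego} now follows by the usual argument for Toeplitz operators. For a smooth function $h$ and $a\in\cH_k$, we have $B(ha)=hBa+R_1a=\cO(k^{1/2})$. The gap in Proposition \ref{gu} then gives $\|(1-P)ha\|\le Ck^{-1/2}\|a\|$. Hence $T_\rho^l-T_{\rho^l}$ tends to zero in operator norm for each $l$. By the last statement of Proposition \ref{gu},
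\[
\frac1{d_k}\operatorname{tr}T_{\rho^l}=\frac1{d_k}\int_M\rho^l\sum_j|a_j|^2\longrightarrow\frac1{\vol M}\int_M\rho^l .
\]
With \eqref{compare}, this proves \eqref{szego} for polynomials $f$. The eigenvalues involved lie in a fixed interval, so the general case follows by uniform approximation.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
(1) The operator $B$ preserves $\cH_k$ and has norm at most $C$ there. Induction on $r$ in \eqref{ell2} gives $a=\cO(1)$, and so also $Ba=\cO(1)$. For reasons of type,
\[
\nabla a=v+w,\qquad v=\db a\in\Omega^{m,1},\qquad w=\mb a\in\Omega^{m-1,2}.
\]
Clearly $w=\cO(1)$. By Lemma \ref{ids}(5) and (3),
\begin{equation}\label{veq}
\db^*v=\cO(1),\qquad\db v=-\partial w=\cO(k^{1/2}).
\end{equation}
In particular $\|v\|^2=(\db^*v,a)\le C\|a\|^2$. Now \eqref{ell1} gives $v=\cO(1)$.

(2) We have just shown that $(\nabla^c)^{0,1}a=\cO(1)$. By \eqref{local}, the operators $\db$ and $\partial^*$ differentiate only in $(0,1)$ directions. The forms $w$ and $\Lambda w$ are obtained from $a$ by bundle maps independent of $k$, so the Leibniz rule gives
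\begin{equation}\label{weq}
\partial^*w=\cO(1),\qquad\db\Lambda w=\cO(1).
\end{equation}
Since $\partial v=0$, Lemma \ref{ids}(4) and \eqref{veq} give $\partial\Lambda v=-i\db^*v+\cO(1)=\cO(1)$. Sorting terms by type, we find
\[
(\nabla^*\nabla a)_+=\db^*v+\partial^*w+\cO(1),\qquad
(\nabla\Lambda\nabla a)_+=\partial\Lambda v+\db\Lambda w+\cO(1).
\]
Every term on the right is $\cO(1)$.

(3) Put $e=\partial w=-\db v$. This form has type $(m,2)$ and is $\cO(k^{1/2})$. We have $Bw=\mb Ba+R_1a=\cO(k^{1/2})$. So by Lemma \ref{ids}(1) and \eqref{weq},
\begin{equation}\label{e1}
\partial^*e=\Delta_\partial w-\partial\partial^*w=kw+\cO(k^{1/2}).
\end{equation}
Since $\partial e=0$, it follows that $\Delta_\partial e=\partial\partial^*e=ke+\cO(k)$. On $(m,2)$-forms we have $\Delta_{\db}=\Delta_\partial+2k+R_1$, so $\Delta_{\db}e=3ke+\cO(k)$. Also $\db e=-\db^2v=\cO(k^{1/2})$, by Lemma \ref{ids}(3). Therefore
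\begin{equation}\label{e2}
\db\db^*e=3ke+\cO(k).
\end{equation}

Consider the $(m,1)$-form $z=v+\frac1{3k}\db^*e$. By \eqref{e2}, $\db z=\cO(1)$. By \eqref{veq} and Lemma \ref{ids}(3), $\db^*z=\cO(1)$. Hence $\|z\|\le Ck^{-1/2}\|a\|$ by Lemma \ref{gap}(2). Write $\approx$ for equality up to an error of at most $Ck^{-1/2}\|a\|^2$. Using the bound on $z$, then \eqref{e2}, then \eqref{e1}, we obtain
\[
\|v\|^2\approx\frac{(\db\db^*e,e)}{9k^2}\approx\frac{\|e\|^2}{3k}=\frac{(\partial^*e,w)}{3k}\approx\frac13\|w\|^2 .
\]
Thus $4\|\nabla a\|^2=4\|v\|^2+4\|w\|^2\approx\frac{16}3\|w\|^2$. By Lemma \ref{ids}(6), the last expression is $(\rho a,a)$.
\end{proof}

We can restate part (ii) of the theorem in categorical terms. In Weitsman's cohomology category, the endomorphisms of $(M,k\omega,\cL^k,\nabla)$ are the closed $2m$-forms on $M\times M$ with values in $\cL^k\boxtimes\cL^{-k}$. They act on $D_k$ by composition.

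\begin{corollary}\label{idem}
For large $k$, the space $\Qh_k$ is the image of an idempotent endomorphism $e_J$. If $J'$ is another compatible structure, then for large $k$ there are endomorphisms $\phi,\psi$ with $\psi\circ\phi=e_J$ and $\phi\circ\psi=e_{J'}$.
\end{corollary}

\begin{proof}
For $\alpha,\beta\in D_k$, the exterior product $\alpha\boxtimes\bar\beta$ is an endomorphism. By \cite[Section 4.1]{W}, it sends $\alpha'\in D_k$ to $\alpha\int_Mc(\beta,\alpha')$, and
\[
(\alpha\boxtimes\bar\beta)\circ(\alpha'\boxtimes\bar\beta')=(\alpha\boxtimes\bar\beta')\int_Mc(\beta,\alpha').
\]
The number $d_k$ does not depend on $J$. Choose bases $(\beta_j)$ and $(\beta'_j)$ of the two spaces $\Qh_k$ that are orthonormal for the pairing. Take $e_J=\kappa\sum\beta_j\boxtimes\bar\beta_j$, $\phi=\kappa\sum\beta'_j\boxtimes\bar\beta_j$ and $\psi=\kappa\sum\beta_j\boxtimes\bar\beta'_j$.
\end{proof}

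\section{Harmonic forms and integrability}\label{harm}

\subsection{A converse to the K\"ahler theorem}

\begin{theorem}\label{converse}
For every compatible $J$,
\[
\limsup_{k\to\infty}\frac{\dim Q_k}{d_k}\le\frac{\vol\{N=0\}}{\vol M}.
\]
Hence $\dim Q_k=d_k$ for infinitely many $k$ if and only if $J$ is integrable. If $N$ has no zeros, then $Q_k=0$ for all large $k$.
\end{theorem}

\begin{proof}
Let $f_\delta(t)=\max(0,1-|t|/\delta)$. For large $k$ we have $\dim Q_k\le\sum_{j\le d_k}f_\delta(\lambda_j)$. Apply \eqref{szego} and let $\delta\to0$ to get the inequality. If $J$ is not integrable, then $N\ne0$ on a nonempty open set by the Newlander--Nirenberg theorem, and the right hand side is less than $1$. The remaining assertions follow from Theorem \ref{main}(i) and (iii).
\end{proof}

\subsection{The case of four-manifolds}

\begin{theorem}\label{four}
If $\dim M=4$ and $J$ is not integrable, then $\dim Q_k\le2$ for all large $k$.
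\end{theorem}

Let $m=2$. We first reduce the theorem to a local statement. If $\alpha\in Q_k$, then $E(\alpha_-)=0$ by Lemma \ref{star}. So for large $k$, Lemma \ref{gap} gives $\alpha_-=0$. Also $\Delta\alpha=0$, and $\Delta$ has principal symbol $|\xi|^2$. By Aronszajn's unique continuation theorem \cite{A}, a solution of such an equation on a connected manifold is zero if it vanishes on a nonempty open set. Hence for large $k$ and any nonempty open $V\subset M$, restriction embeds $Q_k$ in
\[
S_k(V)=\{\alpha\in\Omega^{2,0}(V,\cL^k)\oplus\Omega^{0,2}(V,\cL^k):\nabla\alpha=0\}.
\]

Where $N\ne0$, the map $\mb:\Lambda^{1,0}\to\Lambda^{0,2}$ has a kernel of rank one. Choose the local unitary coframe so that $\theta^2$ spans this kernel, and put
\[
\tau=\theta^2([X_1,\bar X_1])=-d\theta^2(X_1,\bar X_1).
\]
The function $|\tau|$ does not depend on the choice of such a coframe. Where $\tau\ne0$, neither do the forms
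\[
\gamma=\theta^2/\tau,\qquad\Xi=(d\gamma-i\omega)\wedge(\gamma+\bar\gamma).
\]

\begin{proposition}\label{loc}
Suppose $N(x)\ne0$. Let $V$ be a sufficiently small ball about $x$, and let $k$ be sufficiently large.
\begin{enumerate}
\item If $\tau$ vanishes near $x$, then $S_k(V)=0$.
\item If $\tau(x)\ne0$, then $\dim S_k(V)\le2$.
\item If $\tau(x)\ne0$ and $\Xi(x)\ne0$, then $S_k(V)=0$.
\end{enumerate}
\end{proposition}

If $J$ is not integrable, then (1) or (2) applies at some point. So the proposition implies Theorem \ref{four}.

\begin{proof}
After multiplying $\theta^2$ by a function of modulus one, we may assume $\mb\theta^1=n\,\bar\theta^1\wedge\bar\theta^2$ with $n>0$ near $\overline V$. Let $Z,W,\bar Z,\bar W$ be the covariant derivatives on $\cL^k$ along $X_1,X_2,\bar X_1,\bar X_2$. Take an element
\[
\alpha=a\,\theta^1\wedge\theta^2+b\,\bar\theta^1\wedge\bar\theta^2
\]
of $S_k(V)$. We write $\lc{y_1,\dots,y_l}$ for any linear combination of $y_1,\dots,y_l$ whose coefficients are smooth on $V$, independent of $\alpha$, and bounded together with each of their derivatives uniformly in $k$.

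By the choice of coframe,
\begin{equation}\label{br}
[Z,\bar Z]=k+\tau W-\bar\tau\bar W+\lc{Z,\bar Z},\qquad[\bar Z,\bar W]=-nZ+\lc{\bar Z,\bar W}.
\end{equation}
The brackets $[Z,W]$, $[Z,\bar W]$ and $[\bar Z,W]$ have no curvature term, and are of the form $\lc{Z,W,\bar Z,\bar W}$. The equation $\nabla\alpha=0$ reads
\begin{equation}\label{sys}
\bar Za=\lc a,\qquad\bar Wa=-nb+\lc a,\qquad Zb=\lc b,\qquad Wb=-na+\lc b.
\end{equation}

Put $u=Za$, $v=Wa$ and $w=\bar Wb$, and abbreviate the list $a,b,u,v,w$ by $\bj$. Applying the second bracket in \eqref{br} to $a$ gives $-n\bar Zb=-nu+\lc{a,b}$, that is,
\begin{equation}\label{zb}
\bar Zb=u+\lc{a,b}.
\end{equation}
So all first derivatives of $a$ and $b$ are $\lc\bj$, and those along $Z$ and $\bar Z$ are $\lc{a,b,u}$. Applying the first bracket to $a$ and to $b$ gives
\begin{equation}\label{zu}
\bar Zu=-ka-\tau v+\lc{a,b,u},\qquad Zu=kb-\bar\tau w+\lc{a,b,u}.
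\end{equation}
Next we commute derivatives using the brackets that have no curvature term. Modulo $\lc\bj$, equations \eqref{sys} and \eqref{zb} give
\begin{equation}\label{rest}
\begin{aligned}
\bar Wu&\equiv Z\bar Wa\equiv0,&\qquad Zv&\equiv Wu\equiv0,&\qquad \bar Zv&\equiv W\bar Za\equiv0,\\
Wu&\equiv\bar ZWb\equiv0,& \bar Zw&\equiv\bar Wu\equiv0,& Zw&\equiv\bar WZb\equiv0 .
\end{aligned}
\end{equation}

We now compute $[Z,\bar Z]u$ in two ways, modulo $k\lc{a,b}+\lc\bj$. Differentiating \eqref{zu}, and using \eqref{zb}--\eqref{rest}, we get $Z\bar Zu\equiv-ku$ and $\bar ZZu\equiv ku$. Thus $[Z,\bar Z]u\equiv-2ku$. On the other hand \eqref{br} gives $[Z,\bar Z]u\equiv ku$. Hence $3ku=k\lc{a,b}+\lc\bj$. For large $k$ we can solve for $u$:
\begin{equation}\label{ueq}
u=\lc{a,b}+k^{-1}\lc{v,w}.
\end{equation}
Differentiate this along $Z$ and $\bar Z$, and use \eqref{rest} and \eqref{ueq}. We find that $Zu$ and $\bar Zu$ are also of the form $\lc{a,b}+k^{-1}\lc{v,w}$. Comparison with \eqref{zu} yields
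\begin{equation}\label{final}
\tau v+ka=\lc{a,b}+k^{-1}\lc{v,w},\qquad\bar\tau w-kb=\lc{a,b}+k^{-1}\lc{v,w}.
\end{equation}

Suppose $\tau=0$ on $V$. For large $k$, equations \eqref{final} and \eqref{ueq} show that $a,b,u$ are $\lc{v,w}$. By \eqref{rest}, $Z$ and $\bar Z$ then preserve expressions of the form $\lc{v,w}$. Applying the first bracket in \eqref{br} to $v$ and $w$, we get $kv=\lc{v,w}$ and $kw=\lc{v,w}$. For large $k$ this forces $v=w=0$, and so $\alpha=0$. This proves (1).

Suppose instead that $\tau\ne0$ on $\overline V$. For large $k$ we solve \eqref{final} for $v$ and $w$, and obtain $v=-ka/\tau+\lc{a,b}$ and $w=kb/\bar\tau+\lc{a,b}$. Then $u=\lc{a,b}$ by \eqref{ueq}. All first derivatives of $a$ and $b$ are now determined:
\begin{equation}\label{conn}
\nabla a=-k\gamma\,a+F_{11}a+F_{12}b,\qquad\nabla b=k\bar\gamma\,b+F_{21}a+F_{22}b.
\end{equation}
Here the one-forms $F_{ij}$ are independent of $\alpha$, and bounded in $C^\infty$ uniformly in $k$. Along any path, \eqref{conn} is a linear ordinary differential equation. So $\alpha$ is determined by $a(x)$ and $b(x)$, which proves (2).

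Finally, apply $\nabla$ to \eqref{conn}, use $\nabla^2=-ik\omega\wedge$, and substitute \eqref{conn} again. The terms in $k^2$ vanish because $\gamma\wedge\gamma=0$. After division by $k$ we are left with
\begin{align*}
(d\gamma-i\omega)\,a&=(\gamma+\bar\gamma)\wedge F_{12}\,b+k^{-1}\lc{a,b},\\
(d\bar\gamma+i\omega)\,b&=(\gamma+\bar\gamma)\wedge F_{21}\,a+k^{-1}\lc{a,b},
\end{align*}
where the coefficients in the last terms are now two-forms. Wedging with $\gamma+\bar\gamma$ gives $|\Xi|(|a|+|b|)\le Ck^{-1}(|a|+|b|)$. This proves (3).
\end{proof}

\subsection{Generic almost complex structures}

\begin{theorem}\label{generic}
Suppose $\dim M\ge4$. For every $J$ in a $C^\infty$-open and dense set of compatible almost complex structures, $Q_k=0$ for all large $k$.
\end{theorem}

\begin{proof}
First let $m\ge3$. The set of $J$ for which $N$ has no zeros is open, and by Theorem \ref{converse} it suffices to show that it is dense. Take Darboux coordinates in which $J(x)$ is standard. Near $x$, the $(1,0)$-forms are spanned by the forms $dz_l+\sum_j\psi_{lj}\,d\bar z_j$, where $\psi$ is a symmetric matrix vanishing at $x$. Its first derivatives at $x$ are unconstrained. Up to a constant, $N(x)$ has components $\partial_{\bar z_i}\psi_{lj}-\partial_{\bar z_j}\psi_{li}$. It vanishes exactly when $\partial_{\bar z_i}\psi_{lj}$ is totally symmetric. So the $1$-jets of compatible structures with $N=0$ form a closed submanifold of real codimension
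\[
2\left(m\binom{m+1}2-\binom{m+2}3\right)=\frac{2m(m^2-1)}3>2m .
\]
By Thom's jet transversality theorem, the $1$-jet of a generic $J$ misses this submanifold.

Now let $m=2$. Call a point \emph{good} for $J$ if $N$, $\tau$ and $\Xi$ are all nonzero there. Having a good point is an open condition on $J$. By Proposition \ref{loc}(3), it suffices to show that it is dense.

We begin with one structure $J'$ on $(\R^4,\sum dx_j\wedge dy_j)$ that has a good point. Define it by the unitary coframe
\[
\varphi^j=(e^{h_j}dx_j+ie^{-h_j}dy_j)/\sqrt2,\qquad h_1=x_2,\quad h_2=x_1^3,
\]
and let $Y_1,Y_2$ be the dual frame. Then $d\varphi^j=dh_j\wedge\bar\varphi^j$. It follows that $\mb\varphi^1\ne0$, and that we may take
\[
\theta^2=(\varphi^2+f\varphi^1)/\sqrt{1+f^2},\qquad f=3x_1^2e^{h_2-h_1}.
\]
Up to terms vanishing to second order at the origin, $\tau=\bar Y_1f=3\sqrt2\,x_1$. Wherever $\tau\ne0$,
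\[
\tau^2\bar\tau\,\Xi=(d\theta^2-i\tau\omega)\wedge(\bar\tau\theta^2+\tau\bar\theta^2)-d\tau\wedge\theta^2\wedge\bar\theta^2 .
\]
The right hand side is smooth, and at the origin it equals $-3\sqrt2\,dx_1\wedge\varphi^2\wedge\bar\varphi^2\ne0$. So every point near the origin at which $\tau\ne0$ is good.

Given $J$ on $M$, choose a Darboux chart taking some point $x$ to a good point of $J'$. In this chart, compatible structures are maps to the Siegel upper half space, which is convex. Using that convex structure, set $J_t=(1-t\chi)J+t\chi J'$ for $0\le t\le1$. Here $0\le\chi\le1$ is a cutoff function supported in the chart and equal to $1$ near $x$.

The Gram--Schmidt process gives unitary coframes $\varphi_t^j$ for $J_t$, with dual frames $Y_{j,t}$, whose jets at $x$ are real analytic in $t$. Write $\mb\varphi_t^j=n_j\,\bar\varphi_t^1\wedge\bar\varphi_t^2$, and put
\[
\sigma=n_1\varphi_t^2-n_2\varphi_t^1,\qquad Y=n_1Y_{1,t}+n_2Y_{2,t},\qquad h=-d\sigma(Y,\bar Y).
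\]
Then $h\ne0$ exactly where $N$ and $\tau$ are nonzero, and there $\gamma=|Y|^2\sigma/h$. So $h(x)$ and $(h^3\bar h\,\Xi)(x)$ are given by real analytic functions of $t\in[0,1]$. Both are nonzero at $t=1$. Hence $x$ is good for $J_t$ for all but finitely many $t$. Since $J_t\to J$ as $t\to0$, this proves density.
\end{proof}

\subsection{The case of the projective plane}

The bound in Theorem \ref{four} cannot be lowered to zero. As in the untwisted examples of \cite{HT}, we alter a complex structure on a compact subset of $\C^2$ in such a way that one closed form survives.

\begin{proposition}\label{example}
Let $M=\C P^2$, with the Fubini--Study form and the hyperplane bundle. There is a nonintegrable compatible $J$ for which $Q_k\ne0$ for every $k\ge3$.
\end{proposition}

\begin{proof}
On $\C^2\setminus0\subset\C P^2$, put $r=|z|$, $s=\log r$, $t=r^2/(1+r^2)$, and
\[
\sigma=r^{-2}\operatorname{Im}(\bar z_1dz_1+\bar z_2dz_2),\qquad\zeta=r^{-2}(z_1dz_2-z_2dz_1).
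\]
Then $d\sigma=i\zeta\wedge\bar\zeta$, $d\zeta=2i\sigma\wedge\zeta$ and $\omega=d(t\sigma)$. In the standard unitary frame of $\cL^k$ over $\C^2$, we have $\nabla=d-ikt\sigma$.

Let $\epsilon(s)$ be a nonzero real smooth function of compact support, with $|\epsilon|<1$. Define $J$ by declaring
\[
\varphi^1=ds+i\sigma,\qquad\varphi^2=\zeta+\epsilon\bar\zeta
\]
to be of type $(1,0)$. Where $\epsilon=0$ this is the standard structure, so $J$ extends to $\C P^2$. It is compatible with $\omega$, since
\[
\omega=it(1-t)\,\varphi^1\wedge\bar\varphi^1+\frac{it}{1-\epsilon^2}\,\varphi^2\wedge\bar\varphi^2 .
\]
Modulo $\varphi^1$ and $\varphi^2$, we have $d\varphi^2\equiv(\epsilon'+4\epsilon)\,ds\wedge\bar\zeta$. The function $\epsilon'+4\epsilon$ is not identically zero, so $J$ is not integrable.

For functions $a(s)$ and $b(s)$, let
\begin{align*}
\alpha&=a\,\varphi^1\wedge\varphi^2+b\,\bar\varphi^1\wedge\bar\varphi^2\\
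&=ds\wedge\bigl((a+\epsilon b)\zeta+(\epsilon a+b)\bar\zeta\bigr)+i\sigma\wedge\bigl((a-\epsilon b)\zeta+(\epsilon a-b)\bar\zeta\bigr).
\end{align*}
The equation $\nabla\alpha=0$ is equivalent to
\[
(a-\epsilon b)'+(kt-2)(a+\epsilon b)=0,\qquad(\epsilon a-b)'+(kt+2)(\epsilon a+b)=0 .
\]
Since $|\epsilon|<1$, this is a nonsingular linear system on $\R$. On an interval where $\epsilon=0$, its solutions give
\[
\alpha=c_1(1+r^2)^{-k/2}dz_1\wedge dz_2+c_2(1+r^2)^{k/2}d\bar z_1\wedge d\bar z_2 .
\]
Take the solution with $(c_1,c_2)=(1,0)$ for large $s$. Near the line at infinity it agrees with a holomorphic section of $\cL^k\otimes K_M$, which extends across that line when $k\ge3$. Near the origin it is smooth, whatever the constants are there. So $\alpha\in D_k$. Since $\alpha=\alpha_+$, Lemma \ref{star} gives $\alpha\in Q_k$.
\end{proof}

Now take the product of this example with a K\"ahler prequantum system $M'$ of complex dimension $m-2$. The products of $\alpha$ with holomorphic top degree forms on $M'$ are closed and even, and hence harmonic. So in every dimension $2m\ge4$ there is a nonintegrable $J$ for which $\dim Q_k$ grows at least like $k^{m-2}$. We have not settled the following two questions.

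\begin{question}
Is $\dim Q_k=O(k^{m-2})$ for every nonintegrable $J$? Theorem \ref{four} shows this for $m=2$. For $m\ge3$ we have only the bound of Theorem \ref{converse}.
\end{question}

\begin{question}
Can a nonintegrable compatible structure on a compact four-manifold have $\dim Q_k=2$ for infinitely many $k$?
\end{question}

\begin{thebibliography}{MM2}

\bibitem[A]{A} N.~Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order. \emph{J. Math. Pures Appl.} 36, 235--249 (1957).

\bibitem[BU1]{BU1} D.~Borthwick, A.~Uribe, Almost complex structures and geometric quantization. \emph{Math. Res. Lett.} 3, 845--861 (1996).

\bibitem[BU2]{BU2} D.~Borthwick, A.~Uribe, The spectral density function for the Laplacian on high tensor powers of a line bundle. arXiv:math/0103062.

\bibitem[CW]{CW} J.~Cirici, S.~O.~Wilson, Topological and geometric aspects of almost K\"ahler manifolds via harmonic theory. arXiv:1809.01414.

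\bibitem[DLZ]{DLZ} T.~Dr\u aghici, T.-J.~Li, W.~Zhang, On the $J$-anti-invariant cohomology of almost complex 4-manifolds. arXiv:1104.2511.

\bibitem[ES]{ES} M.~Eastwood, J.~Slov\'ak, Calculus on symplectic manifolds. arXiv:1709.03059.

\bibitem[GU]{GU} V.~Guillemin, A.~Uribe, The Laplace operator on the $n$-th tensor power of a line bundle: eigenvalues which are uniformly bounded in $n$. \emph{Asymptotic Anal.} 1, 105--113 (1988).

\bibitem[HT]{HT} R.~Hind, A.~Tomassini, On the anti-invariant cohomology of almost complex manifolds. arXiv:1908.03016.

\bibitem[H]{H} D.~Huybrechts, \emph{Complex Geometry: An Introduction.} Springer, 2005.

\bibitem[LU]{LU} M.~Lejmi, M.~Upmeier, An integrability theorem for almost-K\"ahler structures using $J$-anti-invariant two-forms on four-manifolds. Preprint, arXiv:1507.00282.

\bibitem[MM1]{MM1} X.~Ma, G.~Marinescu, The spin$^c$ Dirac operator on high tensor powers of a line bundle. \emph{Math. Z.} 240, 651--664 (2002); arXiv:math/0111138.

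\bibitem[MM2]{MM2} X.~Ma, G.~Marinescu, Generalized Bergman kernels on symplectic manifolds. \emph{Adv. Math.} 217, 1756--1815 (2008); arXiv:math/0411559.

\bibitem[R]{R} M.~Rumin, Formes diff\'erentielles sur les vari\'et\'es de contact. \emph{J. Diff. Geom.} 39, 281--330 (1994).

\bibitem[TY]{TY} L.-S.~Tseng, S.-T.~Yau, Cohomology and Hodge theory on symplectic manifolds II. \emph{J. Diff. Geom.} 91, no.~3 (2012).

\bibitem[TZ]{TZ} L.-S.~Tseng, J.~Zhou, Symplectic flatness and twisted primitive cohomology. arXiv:2208.12189.

\bibitem[W]{W} J.~Weitsman, The dual DG category to Weinstein's symplectic ``category'' and applications to geometric quantization. arXiv:2608.09681.

\end{thebibliography}
\end{document}
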